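\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ot}{\otimes}
\newcommand{\sm}{\setminus}
\newcommand{\g}{\mathfrak g}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Coherent algebras associated to simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Piontkovski conjectured that the algebra $Q_n$ of pseudo-roots of a noncommutative polynomial is coherent, and that so are its quotients $Q(\Gamma)$ associated to simplicial complexes. We prove the conjecture for $Q_n$ and decide it for every $\Gamma$, over any field. If $\Gamma$ has no isolated vertices, then $Q(\Gamma)$ is coherent exactly when $\Gamma$ is a star or has fewer non-faces than vertices.
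\end{abstract}

\maketitle

\section{Introduction}

A generic polynomial of degree $n$ over a division algebra has many decompositions into linear factors. The elements appearing in these factors, the pseudo-roots, satisfy linear and quadratic identities. I.~Gelfand, Retakh, and Wilson~\cite{grw} took these identities as the defining relations of an algebra $Q_n$. It has one generator $u_F$ for each nonempty subset $F$ of $[n]=\{1,\dots,n\}$. Given a simplicial complex $\Gamma$ with vertex set $[n]$, I.~Gelfand, S.~Gelfand, and Retakh~\cite{ggr} defined an algebra $Q(\Gamma)$ by setting $u_N=0$ for all \emph{non-faces} $N$, that is, all nonempty subsets $N\notin\Gamma$. Thus $n$ points give the commutative polynomial ring, and the simplex gives $Q_n$.

The Hilbert series of $Q_n$ was found in~\cite{five}, and $Q_n$ is Koszul of global dimension $n$ by~\cite{sw,pi05}. Koszulity of $Q(\Gamma)$ was proved by Nacin~\cite{nacin} for paths, stars, and the triangle, and by Piontkovski~\cite{pi06} for graphs without overlapping triangles.

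None of these algebras is Noetherian once $\Gamma$ has an edge. The natural substitute is \emph{coherence}: the solutions of any finite system of homogeneous linear equations should form a finitely generated module. This is the condition under which finitely presented modules form an abelian category, so that noncommutative projective geometry~\cite{pol} and Koszul duality for these modules~\cite{mvs} become available. Piontkovski~\cite{pi06} conjectured that all the algebras $Q_n$ and $Q(\Gamma)$ are (graded) coherent, and noted that $Q_2$ is coherent by~\cite{pi01}. We know of no later work on this conjecture. The following theorem settles it.

\begin{theorem}[Theorem~\ref{main}]
Let $\Gamma^\circ$ be obtained from $\Gamma$ by removing the isolated vertices. Over any field, the following are equivalent:

(i) $Q(\Gamma)$ is graded coherent;

(ii) $Q(\Gamma)$ and all polynomial rings $Q(\Gamma)[z_1,\dots,z_m]$ are coherent as ungraded rings;

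(iii) $\Gamma^\circ$ is empty, or is a star, or has fewer non-faces than vertices.
\end{theorem}

Here all non-faces are counted, not only the minimal ones. A star is a graph whose edges have a common vertex.

\begin{cor}[Corollary~\ref{last}]
The algebra $Q_n$ is coherent for every $n$. The algebra of a graph is coherent if and only if the graph has no two disjoint edges. Every coherent algebra $Q(\Gamma)$ is Koszul of global dimension $n$.
\end{cor}

For example, remove $d$ open facets from the boundary of the simplex on $n\ge4$ vertices. The resulting algebra is coherent for $d\le n-2$, and is not coherent for $d=n-1$ or $d=n$.

Let us indicate where the methods come from. As is done for graphs in~\cite{pi06}, we degenerate $Q(\Gamma)$ to an enveloping algebra. For the simplex, its relations are the commutativity equations of Losev and Manin~\cite{lm}. For triangle-free graphs one gets right-angled Artin Lie algebras, whose coherence is governed by chordality~\cite{km}. However, coherence does not pass automatically between an algebra and its degeneration, so we have to work with modules over $Q(\Gamma)$ itself. Our use of Chase's criterion follows \AA berg~\cite{ab} and Bondal and Zhdanovskiy~\cite{bz}. The idea of obtaining finiteness from a division ring is taken from Jaikin-Zapirain and Linton~\cite{jl}, who use it in dimension two; our algebras have arbitrarily large global dimension. The obstruction to coherence is an analogue of Stallings' example~\cite{st}; see~\cite{fls} for its recent development in group theory. The number $n$ in the threshold arises as the dimension of a space of derivations of $Q_n$, on which each non-face imposes one linear condition.

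\section{Background}

\subsection{The algebras $Q(\Gamma)$}

Fix a field $k$. Faces are nonempty, and all one-element subsets of $[n]$ are faces. Let $\nu$ be the number of non-faces. We write $S\sm ij$ for $S\sm\{i,j\}$. A statement in square brackets denotes $1$ if it is true and $0$ otherwise.

Let $V$ have basis $u_F$, $\emptyset\ne F\subset[n]$. Let $W$ be spanned by the $u_N$ for non-faces $N$, and put $V_\Gamma=V/W$. For distinct $i,j\in S$ put
\begin{gather*}
r(S)=\sum_{F\subset S}u_F,\qquad x(S,i)=r(S)-r(S\sm i),\\
\rho(S;i,j)=x(S,i)\ot x(S\sm i,j)-x(S,j)\ot x(S\sm j,i).
\end{gather*}
The $x(S,i)$ are the pseudo-roots. Let $R\subset V\ot V$ be the span of all $\rho(S;i,j)$. Then $Q_n=T(V)/(R)$ and
$$A=Q(\Gamma)=T(V)/(R,W).$$

A word $u_{F_1}\cdots u_{F_d}$ has \emph{support} $\bigcup F_a$, \emph{size} $\sum|F_a|$, and \emph{multidegree} $\sum\mathbf 1_{F_a}\in\mathbb N^n$. We identify squarefree multidegrees with subsets of $[n]$. Sorting words by support, we get $\rho(S;i,j)=\sum_{\{i,j\}\subset S'\subset S}\sigma(S';i,j)$, where
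\begin{equation}\label{sigma}
\sigma(S;i,j)=\sum_{F\cup G=S}\bigl([j\in G]-[i\in G]\bigr)\,u_F\ot u_G .
\end{equation}
We have $\sigma(S;j,l)=\sigma(S;i,l)-\sigma(S;i,j)$. The elements $\sigma(S;i,j)$ with $i=\min S$ form a basis of $R$, since they are distinguished by the terms $u_{S\sm j}\ot u_j$. Hence the $\rho(S;i,j)$ with $i=\min S$ also form a basis.

\subsection{A standard complex}

Put $Y=(R\ot V)\cap(V\ot R)$. For distinct $i,j,l\in S$, this space contains
\begin{equation}\label{cube}
\zeta(S;i,j,l)=\sum_{\rm cyc}\rho(S;i,j)\ot x(S\sm ij,l)=\sum_{\rm cyc}x(S,i)\ot\rho(S\sm i;j,l),
\end{equation}
where the sums run over the cyclic permutations of $i,j,l$. For a right $A$-module $M$ and an algebra homomorphism $A\to E$, there is a complex
$$M\ot Y\ot E\to M\ot R\ot E\to M\ot V\ot E\to M\ot E$$
with differential
$$\partial(m\ot v_1\cdots v_p\ot e)=mv_1\ot v_2\cdots v_p\ot e+(-1)^pm\ot v_1\cdots v_{p-1}\ot v_pe .$$
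Let $\bar\partial$ be the middle map followed by the projection $V\to V_\Gamma$. The presentation of $A$ gives the usual exact sequence
\begin{equation}\label{res}
M\ot R\ot A\xrightarrow{\bar\partial}M\ot V_\Gamma\ot A\to M\ot A\to M\to0 .
\end{equation}
For $M=k$ we denote the middle maps by $\delta:R\ot E\to V\ot E$ and $\bar\delta:R\ot E\to V_\Gamma\ot E$.

We will use a standard fact about complexes $X_3\to X_2\to X_1$ with finite filtrations. If the associated graded complex is exact in the middle, then so is the complex itself, and $\gr$ of the image of $X_2$ is the image of $\gr X_2$.

\subsection{Coherence}

A ring is right (graded) coherent if every (homogeneous) map between finitely generated free right modules has a finitely generated kernel. We need three known results.

\begin{theorem}[Chase~\cite{chase}]\label{chase}
A ring $\Lambda$ is right coherent if and only if every direct product of copies of $\Lambda$ is a flat left module.
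\end{theorem}

\begin{theorem}[{\cite[Prop.~3.2]{pi08}}; cf.~{\cite[Prop.~3.3]{pol}}]\label{crit}
Let $J$ be a homogeneous ideal of a finitely generated connected graded algebra $\Lambda$. If $J$ is a free left module and $\Lambda/J$ is right Noetherian and nonzero, then $\Lambda$ is right graded coherent.
\end{theorem}

\begin{theorem}[Cohn~{\cite[\S2.6]{cohn}}; see also~\cite{li}]\label{cohn}
A ring with a $\mathbb Z$-valued valuation whose associated graded ring is an Ore domain embeds in a division ring to which the valuation extends.
\end{theorem}

\begin{lemma}\label{elem}
(a) The algebra $Q(\Gamma)$ has a graded anti-automorphism, so left and right coherence agree for it.

(b) If $Q(\Gamma)$ is graded coherent, then so is $Q(\Gamma')$ for every induced subcomplex $\Gamma'$.

(c) Adding an isolated vertex to $\Gamma$ adds a central polynomial variable to $Q(\Gamma)$.
\end{lemma}

\begin{proof}
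(a) The map $r(S)\mapsto r([n])-r([n]\sm S)$, together with reversal of words, permutes the $\rho(S;i,j)$. It sends $u_F$ to $\pm\sum_{G\supset F}u_G$, so it preserves $W$.

(b) By~\eqref{sigma}, there is a retraction $\pi:Q(\Gamma)\to Q(\Gamma')$ which kills the generators outside $\Gamma'$. If some vectors generate the kernel over $Q(\Gamma)$ of a matrix with entries in $Q(\Gamma')$, then their images under $\pi$ generate its kernel over $Q(\Gamma')$.

(c) If $v$ is isolated, then $x(S,v)=u_v$ and $x(S,j)=x(S\sm v,j)$ for $j\ne v$. So the new relations say precisely that $u_v$ is central.
\end{proof}

\section{The Lie algebra associated to $Q(\Gamma)$}

Give $T(V)$, its subspaces, and $A$ the descending filtration by size. Then $R^0=\gr R$ is spanned by the elements
$$\sigma^0(S;i,j)=\sum_{F\sqcup G=S,\ i\in F,\ j\in G}[u_F,u_G].$$
So $B=T(V)/(R^0,W)$ is the enveloping algebra of a multigraded Lie algebra $\g$, and there is a surjection $B\to\gr A$. The space $Y$ is graded by supports. Taking first the part of~\eqref{cube} with support $S$, and then its part of size $|S|$, we see that $\gr Y$ contains
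$$\zeta^0(S;i,j,l)=\sum_{\rm cyc}\ \sum_{l\in G\subset S\sm ij}\sigma^0(S\sm G;i,j)\ot u_G .$$
The elements $u_1,\dots,u_n$ commute in $\g$. Hence both $B$ and $\Sym\g$ are free left modules over $P=k[u_1,\dots,u_n]$. We keep the notation $\delta,\bar\delta$ for the maps defined with $R^0$ in place of $R$.

\begin{lemma}\label{hyper}
For $X=B$ and for $X=\Sym\g$, the kernel of $\delta:R^0\ot X\to V\ot X$ is generated by the elements $\zeta^0$.
\end{lemma}

\begin{proof}
These elements lie in the kernel, since $\gr Y\subset V\ot R^0$. Assign level $|S|$ to $u_S\ot X$ and level $|S|-1$ to $\sigma^0(S;i,j)\ot X$. The map $\delta$ does not raise the level, and its level-preserving part is
$$\delta':\sigma^0(S;i,j)\mapsto u_{S\sm j}\ot u_j-u_{S\sm i}\ot u_i .$$
The part of $\zeta^0$ of highest level is $\sum_{\rm cyc}\sigma^0(S\sm l;i,j)\ot u_l$. By induction on the level, it suffices to show that these parts generate $\ker\delta'$. By freeness, we may replace $X$ by $P$.

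Fix a level $s$ and a multidegree, and let $U$ be the set of nonzero coordinates of the latter. Consider the hypersimplex whose vertices are the $s$-subsets of $U$. Its edges are the pairs $\{S\sm i,S\sm j\}$, and its two-dimensional faces are the triangles
$$\{S\sm i,S\sm j,S\sm l\}\quad(|S|=s+1),\qquad\{S\sm ij,S\sm jl,S\sm il\}\quad(|S|=s+2).$$
The given component of $\delta'$ is the boundary map on the $1$-chains modulo boundaries of triangles of the first kind. A polytope has no first homology. So the kernel is spanned by the boundaries of triangles of the second kind, which are the required elements.
\end{proof}

For a nonempty set $S\subset[n]$ and $p\ge1$, put
$$h_p(S)=\sum u_{F_1}\cdots u_{F_p}\in\Sym V_\Gamma ,$$
where the sum is over the unordered partitions of $S$ into $p$ faces. For each $j\in S$ we have $\sum_{F\sqcup G=S,\,j\in G}h_p(F)u_G=h_{p+1}(S)$. Therefore,
\begin{equation}\label{hp}
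\text{the functional }u_F\ot c\mapsto h_p(F)c\text{ vanishes on }\delta(R^0\ot\Sym\g).
\end{equation}

Call a vertex a \emph{pivot} if it belongs to every non-face. Thus $i$ is not a pivot exactly when $[n]\sm i$ is a non-face. Call $\Gamma$ \emph{admissible} if it has at least two pivots, or if $n\ge4$ and all its non-faces have at least $n-1$ elements. By the \emph{exceptional case} we mean the complete graph on four vertices in characteristic $2$.

\begin{prop}\label{flat}
Let $\Gamma$ be admissible. Then $\gr A=B$, and the kernel of $\bar\delta:R\ot A\to V_\Gamma\ot A$ is generated by the image of $Y$. In the exceptional case, at most one further generator is needed.
\end{prop}

\begin{proof}
We first study $\bar\delta:R^0\ot B\to V_\Gamma\ot B$. Fix a vertex $v$. All relations of $\g$ have degree at most one in $v$. So $\g$ is the semidirect product of its part of $v$-degree zero and the free Lie algebra on its part of $v$-degree one. By the Hochschild--Serre spectral sequence, $\Tor^B(k,k)$ has $v$-degree at most one. The space of minimal generators of $\ker\bar\delta$ is an extension of a subspace of $R^0$ by $\Tor^B_3(k,k)$. Hence $\ker\bar\delta$ is generated in squarefree multidegrees.

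To show that $\ker\bar\delta=\ker\delta$, suppose that the image of $\delta$ contains a nonzero homogeneous element $\omega\in W\ot B$ of squarefree multidegree. Apply Lemma~\ref{hyper} for $\Sym\g$ to the Poincar\'e--Birkhoff--Witt filtration. It shows that the symbol of $\omega$ lies in $\delta(R^0\ot\Sym\g)$. Now use~\eqref{hp}, write $\Sym\g=\Sym V_\Gamma\ot\Sym\g_{\ge2}$, and extract the coefficient of a suitable multihomogeneous basis element of the second factor. We obtain a set $U$ and relations
\begin{equation}\label{syz}
\sum_{N\subset U}h_p(N)c_N=0\qquad(p\ge1).
\end{equation}
Here $N$ runs over non-faces, $c_N\in\Sym V_\Gamma$ has multidegree $U\sm N$, and some $c_N\ne0$.

Suppose that $z,z'$ are distinct pivots. If a monomial $\mu$ occurs in $c_N$, then $u_zu_{N\sm z}\mu$ occurs in $h_2(N)c_N$. It cannot cancel in~\eqref{syz}, because its two factors containing $z$ and $z'$ must come from $h_2$, and they determine $N$ and $\mu$. This is a contradiction.

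Suppose that all non-faces have at least $n-1$ elements. Since $h_{|U|}(U)\ne0$, comparison of degrees gives $c_U=0$. So $U=[n]$ and $c_{[n]\sm i}=\gamma_iu_i$ for scalars $\gamma_i$, where we put $\gamma_i=0$ if $[n]\sm i$ is a face. If $n\ge5$, split $[n]\sm i$ into sets $F,G$ with at least two elements each. The monomial $u_iu_Fu_G$ shows that $\gamma_i=0$. If $n=4$, the monomials $u_iu_ju_{[4]\sm ij}$ give $\gamma_i+\gamma_j=0$ for all $i\ne j$. Outside the exceptional case, this is again a contradiction.

In the exceptional case, $\omega$ must be proportional to $\sum_i u_{[4]\sm i}\ot u_i$. So at most one more generator of $\ker\bar\delta$ is needed, and it is an element of $R^0$ of multidegree $[4]$. The corresponding combination of the $\sigma([4];i,j)$ also vanishes in $V_\Gamma\ot V_\Gamma$, because two edges covering $[4]$ are disjoint. In this case we adjoin it to the first term of the complex below.

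Finally, assume that $\gr A_e=B_e$ for $e<d$, where $d\ge2$. By the above and Lemma~\ref{hyper}, the associated graded complex of
$$Y\ot A_{d-3}\to R\ot A_{d-2}\to V_\Gamma\ot A_{d-1}$$
is exact in the middle. So this complex is exact in the middle, and its cokernel $A_d$ satisfies $\gr A_d=B_d$. The proposition follows by induction.
\end{proof}

\begin{cor}\label{koszul}
If $\Gamma$ is admissible and we are not in the exceptional case, then $Q(\Gamma)$ is Koszul of global dimension $n$, and its Hilbert series satisfies
$$Q(\Gamma)(z)^{-1}=\frac{1-z(2-z)^n}{1-z}+\nu z .$$
\end{cor}

\begin{proof}
Proposition~\ref{flat} for the simplex gives the beginning of a free resolution of $k$ over $Q_n$. Tensor it with $A$. By the same proposition for $\Gamma$, the image of $Y\ot A$ equals both $\ker\delta$ and $\ker\bar\delta$. Hence $\Tor_2^{Q_n}(k,A)=0$, so all higher groups vanish as well, and $\Tor_1^{Q_n}(k,A)\cong W\ot A$. In the change of rings spectral sequence, the only possible differential $\Tor^A_2(k,k)\to W$ is zero for degree reasons. Thus $\Tor^A_p(k,k)\cong\Tor_p^{Q_n}(k,k)$ for $p\ge2$. It remains to use the case $\nu=0$, which is proved in~\cite{five,sw,pi05}.
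\end{proof}

\section{Complexes with few non-faces, and stars}

\subsection{A division ring}

In this subsection and the next, we assume that $n\ge2$ and $\nu<n$. Each vertex $i$ which is not a pivot gives a non-face $[n]\sm i$, and then $[n]$ is a non-face too. So there are at least two pivots, and $\Gamma$ is admissible.

\begin{lemma}\label{rank}
The matrix $(h_p(N))$, where $N$ runs over the non-faces and $1\le p\le n$, has rank $\nu$.
\end{lemma}

\begin{proof}
Assume that $\nu>0$, and let $s$ be the least cardinality of a non-face. Choose one reference non-face of each cardinality $s,\dots,n$. List the other non-faces as $N_1,\dots,N_m$ in order of nonincreasing cardinality. Here $m=\nu-(n-s+1)\le s-2$. Let $N_q'$ be the reference non-face with $|N_q'|=|N_q|$.

Substitute $u_i=1$, and $u_F=\epsilon b_F$ for the faces with $|F|\ge2$. Then $h_p(N)\equiv[p=|N|]$ modulo $\epsilon$. Subtract row $N_q'$ from row $N_q$, divide the result by $\epsilon$, and put $\epsilon=0$. The reference rows become the unit vectors in columns $s,\dots,n$. The entry in row $N_q$ and column $p+1$, for $1\le p\le m$, becomes
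$$a_{qp}=\sum_{F\in\Gamma,\ |F|=|N_q|-p}\bigl([F\subset N_q]-[F\subset N'_q]\bigr)b_F .$$
It suffices to show that $\det(a_{qp})\ne0$.

Fix $p$ and a pivot $z$. There is a set $F\subset N_p\sm z$ with $|N_p|-p$ elements which lies neither in $N'_p$ nor in any $N_q$ with $q>p$. Indeed, we need at most $m-p+1<|N_p|-p$ elements of $N_p$ to escape these sets, and none of these elements is $z$. The set $F$ is a face, since it omits $z$. Among the entries $a_{qp'}$ with $q,p'\ge p$, the variable $b_F$ occurs only in $a_{pp}$, where its coefficient is $1$. By descending induction on $p$, the determinant formed by these entries is nonzero.
\end{proof}

\begin{lemma}\label{division}
The algebra $A$ embeds in a division ring $D$ over which $\bar\delta:R\ot D\to V_\Gamma\ot D$ has rank at least $2^n-1-n$.
\end{lemma}

\begin{proof}
Give an iterated commutator of $u_{F_1},\dots,u_{F_d}$, $d\ge1$, the weight $2\sum|F_a|-1$. Let $A^{(p)}$ be the span of the products of such commutators of total weight at least $p$. This filtration is finite on each $A_d$, and $[A^{(p)},A^{(q)}]\subset A^{(p+q+1)}$. So the associated graded ring is a commutative Poisson algebra, generated as such by the classes of the $u_F$. The terms of~\eqref{sigma} with $F\cap G\ne\emptyset$ have weight at least $2|S|$, while $\sigma^0(S;i,j)$ has weight $2|S|-1$. Hence these classes satisfy the relations of $\g$, and the associated graded ring is a quotient of $\Sym\g$. Since $\dim A_d=\dim B_d$, it equals $\Sym\g$. The filtration therefore defines a valuation, and Theorem~\ref{cohn} provides $D$.

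Next consider $\delta:R^0\ot L\to V\ot L$, where $L$ is the fraction field of $\Sym V_\Gamma$. If a functional $f$ kills its image, then $f(u_{S\sm j})u_j-f(u_{S\sm i})u_i$ is determined by the values of $f$ on smaller sets. So $f$ is determined by its values on one set of each cardinality. The space of such $f$ thus has dimension at most $n$. By~\eqref{hp}, it has the basis $h_1,\dots,h_n$; these are independent because $h_p(S)$ is zero for $|S|<p$ and nonzero for $|S|=p$. By Lemma~\ref{rank}, those $f$ which also kill $W$ form a space of dimension $n-\nu$. So the rank of $\bar\delta$ over $L$ is $(2^n-1-\nu)-(n-\nu)=2^n-1-n$.

In the matrix of $\bar\delta$ over $D$, the entry in row $u_F$ and column $\sigma(S;i,j)$ has valuation at least $2|S|-2|F|-1$. Its class in that degree is the corresponding entry over $L$. Take a square submatrix with nonzero determinant $\Delta$ over $L$. A dependence between its columns over $D$ would give, on passing to lowest terms, a nonzero kernel vector over the domain $\gr D\supset\Sym V_\Gamma$. Multiplying by the adjugate matrix, we would find that $\Delta$ kills this vector, which is impossible.
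\end{proof}

\subsection{Coherence in the case $\nu<n$}

Let $V_{<s}$ and $R_{<s}$ be spanned by the $r(S)$ and by the $\rho(S;i,j)$, respectively, with $|S|<s$. Fix a set $S$ with $|S|=s\ge2$, and let $i=\min S$. For distinct $j,l\in S\sm i$, put
$$\rho_j=\rho(S;i,j),\qquad y_j=r(S\sm i)-r(S\sm j),\qquad y_{jl}=r(S\sm ij)-r(S\sm jl).$$
Then $\rho_j-r(S)\ot y_j\in V_{<s}\ot V_{<s}$, and $\rho(S;j,l)\equiv\rho_l-\rho_j$ modulo $R_{<s}$. Hence, for all $M$ and $E$,
\begin{align}
\partial(m\ot\rho_j\ot e)&\equiv m\ot r(S)\ot y_je,\label{top1}\\
\partial(m\ot\zeta(S;i,j,l)\ot e)&\equiv m\ot\rho_l\ot y_{lj}e-m\ot\rho_j\ot y_{jl}e,\label{top2}
\end{align}
modulo $M\ot V_{<s}\ot E$ and $M\ot R_{<s}\ot E$, respectively.

Since $\partial^2=0$, we get $y_jy_{jl}=y_ly_{lj}$ in $A$. \emph{These identities generate all relations $\sum_jy_ja_j=0$ in $A$.} Indeed, the initial forms of $y_j$ and $y_{jl}$ in $\gr A=B$ are $u_j-u_i$ and $u_l-u_i$. The $u_j-u_i$ form a regular sequence in $P$, and $B$ is free over $P$. So the relations between the initial forms are generated by the Koszul ones, and our identities lift these.

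\begin{theorem}\label{few}
If $n\ge2$ and $\nu<n$, then $\Lambda=C\ot A$ is coherent for every polynomial algebra $C=k[z_1,\dots,z_m]$, $m\ge0$.
\end{theorem}

\begin{proof}
Let $M$ be any right $\Lambda$-module. In the tensor products below, $C$ acts on $M$. The symbols $M_0,M_1,\dots$ denote finitely generated $C$-submodules of $M$. Put $K(E)=\partial(M\ot R\ot E)$ and $K=K(A)+M\ot W\ot A$. By~\eqref{res}, the kernel of $M\ot A\to M$ is
$$\Omega=(M\ot V\ot A)/K .$$
Embed $A$ in $E=D[t,t^{-1}]$ by sending $a\in A_d$ to $at^d$.

\emph{Step 1: $K(E)\cap(M\ot W\ot E)=0$.}
Let $R'\subset R$ be spanned by one chosen relation $\rho_j$ for each $S$ with $|S|\ge2$. Then $\dim R'=2^n-1-n$. The elements $y_{jl}$ are invertible in $E$. So~\eqref{top2} and induction on $|S|$ give $K(E)=\partial(M\ot R'\ot E)$. In the same way, $\bar\delta(R\ot D)=\bar\delta(R'\ot D)$. By Lemma~\ref{division}, $\bar\delta$ is therefore injective on $R'\ot D$. The map $\bar\partial$ on $M\ot R'\ot E$ is the sum of $t(1_M\ot\bar\delta)$ and a map preserving the degree in $t$. Looking at the highest power of $t$, we see that it is injective. This proves the claim.

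\emph{Step 2: for each $M_1$ there is $M_2$ with $K(A)\cap(M_1\ot V\ot A)\subset\partial(M_2\ot R\ot A)$.}
Suppose that $\eta\in M\ot R_{<s+1}\ot A$ and $\partial\eta\in M_1\ot V\ot A$. Extend a $k$-basis of $M_1$ to a basis of $M$. Let $m$ be a basis vector outside $M_1$, and let $|S|=s$. By~\eqref{top1}, the terms $m\ot\rho_j\ot a_j$ of $\eta$ belonging to $m$ and $S$ satisfy $\sum y_ja_j=0$. By~\eqref{top2} and our description of such relations, we can remove all these terms by adding an element of $\partial(M\ot Y\ot A)$ to $\eta$. Thus $\partial\eta=\partial\eta'+\partial\eta''$ with
$$\eta'\in M_1\ot R\ot A,\qquad\eta''\in M\ot R_{<s}\ot A .$$
Here $\partial\eta''\in(M_1+M_1A_1)\ot V\ot A$, so the argument can be repeated. Hence $M_2=M_1A_{\le n}$ will do.

\emph{Step 3: for each $M_0$, the module $K\cap(M_0\ot V\ot A)$ lies in a finitely generated submodule of $K$.}
By Step 1, the module
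$$(M\ot W\ot E)\cap\bigl(K(E)+M_0\ot V\ot E\bigr)$$
embeds in a quotient of $M_0\ot V\ot E$. The ring $C\ot E$ is Noetherian. So this module is finitely generated, and lies in $M_1\ot W\ot E$ for some $M_1\supset M_0$. Now suppose that $\kappa+\omega\in M_0\ot V\ot A$, where $\kappa\in K(A)$ and $\omega\in M\ot W\ot A$. Since $A\to E$ is injective, $\omega\in M_1\ot W\ot A$. Hence $\kappa\in M_1\ot V\ot A$. By Step 2, we may take the submodule
$$K'=\partial(M_2\ot R\ot A)+M_1\ot W\ot A .$$

\emph{Step 4: products of copies of $\Lambda$ are flat.}
Let $\Pi=\prod\Lambda$, and let $\Omega_0\subset\Omega$ be the image of $M_0\ot V\ot A$. By Step 3, for large $M_3$ the inclusion $\Omega_0\to\Omega$ factors through the finitely presented module $\Omega'=(M_3\ot V\ot A)/K'$. An element of the kernel of $\Omega\ot_\Lambda\Pi\to\prod\Omega$ comes from some $\Omega_0\ot_\Lambda\Pi$, and its preimage vanishes in $\prod\Omega_0$. This preimage then vanishes in $\prod\Omega'=\Omega'\ot_\Lambda\Pi$, so the element is zero. Thus $\Omega\ot_\Lambda\Pi$ embeds in $\prod\Omega\subset\prod(M\ot A)$. In particular, the map
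$$\Omega\ot_\Lambda\Pi\to(M\ot A)\ot_\Lambda\Pi$$
is injective. Moreover, $M\ot A=M\ot_C\Lambda$, so $\Tor_1^\Lambda(M\ot A,\Pi)=\Tor^C_1(M,\Pi)$. This group is zero, because a product of free modules over the Noetherian ring $C$ is flat. Therefore $\Tor_1^\Lambda(M,\Pi)=0$ for all $M$. Theorem~\ref{chase} and Lemma~\ref{elem}(a) finish the proof.
\end{proof}

\subsection{Stars}

\begin{prop}\label{star}
If $\Gamma$ is a star, then $C\ot A$ is coherent for every $C=k[z_1,\dots,z_m]$.
\end{prop}

\begin{proof}
Label the center by $0$, and let $i,j,l$ denote distinct leaves. Put $b_j=u_{\{0,j\}}$ and $u_j'=u_j+b_j$. By~\eqref{sigma}, the relations of $A$ on $V_\Gamma$ are
$$c_{ij}=[u_i,u_j],\qquad c_{j0}=u_j'u_0-(u_0+b_j)u_j,\qquad\beta_{ij}=u'_jb_i-b_iu_j .$$
Their span $\bar R$ contains $[u'_l,u'_j]=c_{lj}+\beta_{jl}-\beta_{lj}$. Direct expansion shows that the following elements of $\bar R\ot V_\Gamma$ lie in $V_\Gamma\ot\bar R$, so they are syzygies:
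\begin{gather*}
\sum_{\rm cyc}c_{ij}\ot u_l,\qquad(c_{l0}+\beta_{jl})\ot u_j-(c_{j0}+\beta_{lj})\ot u_l-[u'_l,u'_j]\ot u_0,\\
\beta_{il}\ot u_j-\beta_{ij}\ot u_l-[u'_l,u'_j]\ot b_i .
\end{gather*}

Let $J$ be the ideal generated by the $b_j$, so that $A/J=P$. Take an element of the kernel of $\bar R\ot P\to V_\Gamma\ot P$. Its coefficients of the $c_{ij}$ and $c_{j0}$ form a $2$-cycle in the Koszul complex of $P$. So they can be removed using syzygies of the first two kinds. The remainder is $\sum\beta_{ij}\ot p_{ij}$ with $\sum_ju_jp_{ij}=0$ for each $i$. This is a combination of syzygies of the third kind. Thus $\Tor_2^A(k,P)=0$, and $J$ is a free left $A$-module.

By Theorem~\ref{crit}, $(C\ot A)[z]$ is graded coherent, where all new variables have degree one. Given a matrix over $C\ot A$, homogenize it by means of $z$. Each vector of its kernel homogenizes to a vector of the new kernel. So generators of the new kernel specialize at $z=1$ to generators of the old one.
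\end{proof}

\section{Characters and non-coherence}

Characters will take values in an algebraic closure $\bar k$ of $k$. A character $\chi$ of $A$ defines a left module $\bar k_\chi$.

\begin{lemma}\label{obstr}
Suppose that $\chi(V)\ne0$, $\Tor_1^A(k,\bar k_\chi)=0$, and $\Tor_2^A(k,\bar k_\chi)\ne0$. Then $A$ is not graded coherent.
\end{lemma}

\begin{proof}
Let $k'$ be the finite extension of $k$ generated by the values of $\chi$. Make $k'[t]$ a graded left $A$-module on which $v\in V$ acts as $\chi(v)t$. The groups $H_p=\Tor_p^A(k,k'[t])$ are graded $k'[t]$-modules, so $t-1$ is injective on them. Hence $\Tor_p^A(k,k'_\chi)=H_p/(t-1)H_p$. The modules $H_0$ and $H_1$ are finitely generated over $k'[t]$, so by assumption they are finite-dimensional, whereas $H_2$ is not. Thus the $A$-module $k'[t]$ has a finite presentation matrix whose kernel is not finitely generated.
\end{proof}

The hypotheses of this lemma can be checked after extending scalars. In constructing characters and computing their homology, we therefore write $k$ for $\bar k$.

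\subsection{Characters of $Q_n$}

Identify $f\in V^*$ with the set function $f(S)=f(r(S))$, which vanishes at $\emptyset$. Put $f(S,i)=f(S)-f(S\sm i)$. Call a character $\chi$ of $Q_n$ \emph{regular} if all $\chi(S,i)$ are nonzero. Let $Z(\chi)$ be the space of all $f$ with $(f\ot\chi)(R)=0$, that is,
\begin{equation}\label{der}
f(S,i)\chi(S\sm i,j)=f(S,j)\chi(S\sm j,i).
\end{equation}
It contains $\chi$. If $\chi$ is regular and $\chi(W)=0$, then~\eqref{res} gives
\begin{equation}\label{tor1}
\Tor_1^A(k,k_\chi)^*=\{f\in Z(\chi):f(W)=0\}/k\chi .
\end{equation}

\begin{lemma}\label{dimZ}
If $\chi$ is regular, then $\dim Z(\chi)\le n$.
\end{lemma}

\begin{proof}
For $f\in Z(\chi)$, the matrices $\left(\begin{smallmatrix}0&f(v)\\0&\chi(v)\end{smallmatrix}\right)$ define a representation of $Q_n$. The product $(t-x(S,i))(t-x(S\sm i,j))\cdots$ along a maximal chain from $S$ to $\emptyset$ does not depend on the chain. It is represented by a matrix $\left(\begin{smallmatrix}t^{|S|}&q_S\\0&p_S\end{smallmatrix}\right)$, where
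$$q_S=tq_{S\sm i}-f(S,i)p_{S\sm i},\qquad p_{S\sm i}(0)\ne0 .$$
So $q_S=0$ implies $f(S,i)=0$ and $q_{S\sm i}=0$. Hence $f\mapsto q_{[n]}$ is an injective linear map to the polynomials of degree less than $n$.
\end{proof}

For a set $I$, let $Q_I$ be the algebra of the simplex on $I$.

\begin{lemma}\label{interp}
Let $|I|=m\ge1$, and let $\T$ be a family of exactly $m$ subsets of $I$ which is closed under taking subsets. Then $Q_I$ has a regular character $\chi$ with $\chi(u_I)\ne0$ such that the functionals $f\mapsto f(u_{I\sm T})$, $T\in\T$, form a basis of $Z(\chi)^*$.
\end{lemma}

\begin{proof}
The case $m=1$ is clear, so let $m\ge2$. List $\T$ as $T_0=\emptyset,T_1,\dots,T_{m-1}$ in order of nondecreasing cardinality. Since $2^{|T_l|}-1\le l$, we have $|T_l|<l$ for $l\ge2$. We first choose sets $S_1,\dots,S_{m-2}$ such that
$$|S_l|=l,\qquad T_l\subset S_l,\qquad T_j\not\subset S_l\ \ (j>l),\qquad S_{l-1}\not\subset S_l\ \ (l\ge2).$$
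If $m\ge3$, start with $S_1=T_1$. For $l\ge2$ we have $S_{l-1}\not\subset T_l$, because $|T_l|\le|S_{l-1}|$ and $T_l\ne S_{l-1}$. Delete from $I$ one element of $S_{l-1}\sm T_l$ and one element of each $T_j\sm T_l$ with $j>l$. At least $l$ elements remain, including those of $T_l$, and we choose $S_l$ among them.

Take nonzero scalars $\alpha_1,\dots,\alpha_m$. Put $p_S=(t-\alpha_1)\cdots(t-\alpha_{|S|})$, except that for the chosen sets we put
$$p_{S_l}=(t-\alpha_1)\cdots(t-\alpha_{l-1})(t-\alpha_{l+1}).$$
Since $S_{l-1}\not\subset S_l$, the polynomial $p_{S\sm i}$ always divides $p_S$. Let $\chi(S)$ be the sum of the roots of $p_S$. Then $t-\chi(S,i)=p_S/p_{S\sm i}$, so $\chi$ is a regular character. The scalar $\alpha_m$ occurs only in $\chi(I)$. Hence $\chi(u_I)\ne0$ for generic $\alpha$.

Put $\gamma_l=1-\alpha_l/\alpha_{l+1}$, and define
\begin{gather*}
f_0(S)=1-[S=\emptyset],\qquad f_{m-1}(S)=[S=I],\\
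f_l(S)=[\,|S|>l\,]+\gamma_l[S=S_l]\qquad(1\le l\le m-2).
\end{gather*}
These functions satisfy~\eqref{der}. This is clear if neither $S\sm i$ nor $S\sm j$ is a chosen set. If $S\sm i=S_l$, then none of $S$, $S\sm j$, $S\sm ij$ is chosen. In this case both sides vanish unless $f=f_l$, for which the equation reads $(1-\gamma_l)\alpha_{l+1}=\alpha_l$.

We have $f(u_{I\sm T})=\pm\sum_{S\cap T=\emptyset}(-1)^{|S|}f(S)$. By inclusion--exclusion, these functionals for $T\in\T$ have the same span as
$$\theta_j(f)=\sum_{S\supset T_j}(-1)^{|S|}f(S),\qquad0\le j<m .$$
The latter sums vanish on constant functions, since $I\notin\T$. Put $S_0=\emptyset$ and $S_{m-1}=I$. The coefficient of $\gamma_1\cdots\gamma_{m-2}$ in $\det(\theta_j(f_l))$ is then $\pm\det([T_j\subset S_l])=\pm1$. So the determinant is nonzero for generic $\alpha$, and Lemma~\ref{dimZ} completes the proof.
\end{proof}

\subsection{Sums of two characters}

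Let $[n]=I_1\sqcup I_2$ be a partition into two faces. From now on, $S_a$ denotes $S\cap I_a$. Killing the generators which meet both parts gives a surjection $A\to Q_{I_1}\ot Q_{I_2}$. So regular characters $\chi_a$ of $Q_{I_a}$ give a regular character $\chi(S)=\chi_1(S_1)+\chi_2(S_2)$ of $A$.

Put $Z_a=Z(\chi_a)$, and define an operator $\tau_a$ on $Z_a$ by
$$(\tau_ag)(S,i)=g(S)\chi_a(S,i).$$
These increments do define a set function. Indeed, the sum of two consecutive increments is
$$g(S)\bigl(\chi_a(S)-\chi_a(S\sm ij)\bigr)-g(S,i)\chi_a(S\sm i,j),$$
which is symmetric in $i,j$. The function $\tau_ag$ satisfies~\eqref{der} because $\chi_a$ does.

Each $f\in V^*$ is uniquely of the form $f(S)=f_1(S_1)+f_2(S_2)+g(S_1,S_2)$, where each summand vanishes if one of its arguments is empty. The equations~\eqref{der} with $i,j$ in the same part say that $f=(f_1,f_2,g)$ belongs to
$$\mathcal Z=Z_1\oplus Z_2\oplus(Z_1\ot Z_2).$$
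For such $f$ and for $i\in I_1$, $j\in I_2$, the number $(f\ot\chi)(\rho(S;i,j))$ is the value at $x(S_1,i)\ot x(S_2,j)$ of
$$\Phi(f)=f_1\ot\chi_2-\chi_1\ot f_2+(1\ot\tau_2-\tau_1\ot1)g\ \in\ Z_1\ot Z_2 .$$
Thus $Z(\chi)=\ker\Phi$, and an element of this kernel with $g=0$ is proportional to $\chi$. Every non-face $N$ meets both parts, so
\begin{equation}\label{onW}
f(u_N)=g(u_{N_1}\ot u_{N_2}).
\end{equation}

\begin{prop}\label{bad}
The algebra $Q(\Gamma)$ is not graded coherent in each of the following cases:

(a) $\nu\ge n$, and $\Gamma$ has at least two pivots;

(b) $\nu\ge n\ge4$, and all non-faces have at least $n-1$ elements;

(c) $[n]$ is a disjoint union of faces $I_1,I_2$, each containing at most one pivot, and $[n]\sm\{v,w\}$ is a non-face for some $v\in I_1$, $w\in I_2$.
\end{prop}

\begin{proof}
We verify the hypotheses of Lemma~\ref{obstr}.

\emph{Vanishing of $\Tor_1$.} By~\eqref{tor1}, we must choose $\chi$ so that $f\in Z(\chi)$ and $f(W)=0$ imply $g=0$.

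In case (a), let $I_1$ consist of one pivot. The complements of the non-faces form a family of at least $n$ subsets of $I_2$, closed under taking subsets. Choose a subfamily of $n-1$ sets with the same closure property. Take $\chi_2$ from Lemma~\ref{interp}, and take any regular $\chi_1$. Since $Z_1=k\chi_1$, formula~\eqref{onW} gives $g=0$.

In case (b), there is at most one pivot, and we take any partition with $|I_1|,|I_2|\ge2$. In case (c), we use the given partition; its parts have at least two elements because $[n]\sm\{v,w\}$ meets both. In both cases, let $\T_a$ consist of $\emptyset$ and $|I_a|-1$ one-element sets $\{i\}\subset I_a$ with $i$ not a pivot. In case (c), include $\{v\}$ and $\{w\}$ among these. Take $\chi_a$ from Lemma~\ref{interp}. Then $Z_a=k\chi_a\oplus Z'_a$, where $Z'_a$ consists of the elements vanishing on $u_{I_a}$. Applying~\eqref{onW} to $N=[n]\sm T$ for $T\in\T_1\cup\T_2$, we get $g\in Z'_1\ot Z_2'$.

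Let $\tau'_a$ be the operator on $Z'_a$ obtained from $\tau_a$ by projecting along $\chi_a$. It is invertible. Indeed, if $e\in Z'_a$ and $\tau_ae=c\chi_a$, then $e(S)=c$ for all nonempty $S$, so $0=e(u_{I_a})=\pm c$. Rescaling $\chi_2$ preserves $Z_2$ and rescales $\tau'_2$. So we may assume that $\tau_1'$ and $\tau_2'$ have no common eigenvalue. Now $\Phi(f)=0$ implies $(1\ot\tau'_2-\tau'_1\ot1)g=0$, whence $g=0$.

\emph{Non-vanishing of $\Tor_2$ in cases (a) and (b).} Evaluate $\delta$ and $\bar\delta$ at $\chi$. The rank of $\delta:R\to V$ is at least $2^n-1-n$ by Lemma~\ref{dimZ}. The rank of $\bar\delta:R\to V_\Gamma$ is $2^n-2-\nu$, since $\Tor_1$ vanishes. So
$$\dim\ker\bar\delta-\dim\ker\delta\ge\nu+1-n\ge1 .$$
By Proposition~\ref{flat}, $\Tor_2^A(k,k_\chi)$ is the quotient of $\ker\bar\delta$ by the image of $Y$, which lies in $\ker\delta$. Hence it is nonzero. In the exceptional case we divide by at most one more vector, but then $\nu+1-n=2$.

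\emph{Non-vanishing of $\Tor_2$ in case (c).} Let $\varepsilon$ be the augmentation. Each $e_a\in Z_a$ extends to a functional $d_a$ on $Q_{I_a}$ with $d_a(xy)=\varepsilon(x)d_a(y)+d_a(x)\chi_a(y)$. The cup product
$$c(x,y)=(d_1\ot\varepsilon)(x)\cdot(\chi_1\ot d_2)(y)$$
is a Hochschild $2$-cocycle of $Q_{I_1}\ot Q_{I_2}$, and hence of $A$, with values in the bimodule ${}_\varepsilon k_\chi$. It vanishes on $\rho(S;i,j)$ if $i,j$ lie in the same part. For $i\in I_1$, $j\in I_2$, its value there is $e_1(S_1,i)e_2(S_2,j)$.

Suppose that $\Tor_2^A(k,k_\chi)=0$. The dual of this space is $H^2(A,{}_\varepsilon k_\chi)$. So $c(x,y)=\varepsilon(x)\varphi(y)-\varphi(xy)+\varphi(x)\chi(y)$ for a functional $\varphi$ on $A$. The functional $f$ induced by $\varphi$ on $V$ kills $W$, and $f\ot\chi=c$ on $R$. This means that $f\in\mathcal Z$ and $\Phi(f)=e_1\ot e_2$. Thus $\Phi$ maps $\mathcal Z_0=\{f\in\mathcal Z:f(W)=0\}$ onto $Z_1\ot Z_2$. Since it kills $\chi\in\mathcal Z_0$,
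$$\dim\mathcal Z_0>\dim(Z_1\ot Z_2)=\dim\mathcal Z-n .$$
On the other hand, consider the $n$ non-faces $[n]\sm T$, where $T\in\T_1\cup\T_2$ or $T=\{v,w\}$. By~\eqref{onW} and Lemma~\ref{interp}, they give distinct members of a tensor product basis of $(Z_1\ot Z_2)^*$. So $\dim\mathcal Z_0\le\dim\mathcal Z-n$, a contradiction.
\end{proof}

\section{The classification}

\begin{theorem}\label{main}
Let $\Gamma^\circ$ be obtained from $\Gamma$ by removing the isolated vertices. If $\Gamma^\circ$ is empty, or is a star, or has fewer non-faces than vertices, then $Q(\Gamma)[z_1,\dots,z_m]$ is left and right coherent for all $m\ge0$. Otherwise $Q(\Gamma)$ is neither left nor right graded coherent.
\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{elem}, Theorem~\ref{few}, and Proposition~\ref{star}. For the second, let $Q(\Gamma)$ be graded coherent. By Lemma~\ref{elem}(b), Proposition~\ref{bad} applies to no induced subcomplex of $\Gamma$. We may assume that $\Gamma=\Gamma^\circ$ is nonempty and is not a star. We must show that $\nu<n$.

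First we show that any two vertices are adjacent. Two disjoint edges always span a complete graph on four vertices, for otherwise Proposition~\ref{bad}(c) would apply with these edges as $I_1,I_2$. If there are no disjoint edges, the graph of $\Gamma$ is a triangle. Otherwise, take a maximal clique $U$ with $|U|\ge4$. Suppose that there is a vertex $v\notin U$, and let $\{v,w\}$ be an edge. Each vertex of $U\sm w$ lies on an edge inside $U\sm w$, so it is adjacent to $v$. Then $U\cup\{v\}$ is a clique, a contradiction.

Now suppose that $\nu\ge n$. Passing to a minimal nonempty induced subcomplex with this property, we may assume that each vertex is omitted by at most $n-2$ non-faces. All pairs are faces, so $n\ge4$. By Proposition~\ref{bad}(a), there is at most one pivot. By Proposition~\ref{bad}(b), there is a non-face of the form $[n]\sm\{v,w\}$.

The set $[n]\sm v$ is one of the non-faces omitting $v$. So at least two of the $n-1$ sets $[n]\sm\{v,v'\}$, $v'\ne v$, are faces. The same holds for $w$. Hence there are distinct vertices $v',w'\notin\{v,w\}$ such that $[n]\sm\{v,v'\}$ and $[n]\sm\{w,w'\}$ are faces. Any partition with $v,v'\in I_1$ and $w,w'\in I_2$ now satisfies the hypotheses of Proposition~\ref{bad}(c). This contradiction shows that $\nu<n$.
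\end{proof}

\begin{cor}\label{last}
The algebra $Q_n$ is coherent for every $n$. The algebra of a graph is coherent if and only if the graph has no two disjoint edges. Every coherent algebra $Q(\Gamma)$ is Koszul of global dimension $n$.
\end{cor}

\begin{proof}
The simplex has $\nu=0$. A graph without disjoint edges is, up to isolated vertices, empty, a star, or a triangle, and the triangle has $\nu=1$. In a graph, two disjoint edges span a subcomplex on four vertices which is not a star and has at least five non-faces. The last statement follows from Theorem~\ref{main}, Lemma~\ref{elem}(c), and Corollary~\ref{koszul}, together with~\cite{nacin,pi06} for stars.
\end{proof}

\end{document}
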